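# A short proof of the Bitonti–Deb–Sokal master T-fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitonti, Deb and Sokal found a Thron-type continued fraction, in six infinite families of indeterminates, for increasing interval-labeled restricted ternary trees. We prove it by one induction, with no lattice paths and no appeal to any earlier theorem. The induction shows that the generating function for the completions of a partial tree is a product of tails of the continued fraction. We also make precise the hypothesis on the tree traversal.

## 1. Introduction

**Previous work.** The main result of Bitonti, Deb and Sokal [1] is their master T-fraction, Theorem 3.18. (All references to [1] are to the December 2024 arXiv version.) To my knowledge, theirs is the only proof in the literature. It extends the bijection of Françon and Viennot [4] and has five parts [1, §4 and §5.2]:

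1. Flajolet's theorem on continued fractions [3], extended to labeled Schröder paths.
2. An encoding of vertices by path segments, in eight cases.
3. A lemma on heights, which shows that the result is a Schröder path with admissible labels.
4. An inverse map, which parses a path into segments and rebuilds the tree.
5. A redistribution of the vertex weights over six kinds of steps.

The algebraic proofs in [1, §6] cover only versions with finitely many variables, without crossings and nestings. One could also derive the master T-fraction from the master J-fraction [1, Theorem 3.11]. That route needs a Motzkin-path bijection, Flajolet's theorem, a contraction formula and a transformation formula.

**What is new.** Section 3 replaces all five parts by two lines of algebra and one induction, keeping every indeterminate. The trees are never encoded, so there is no map to validate or invert, and no weight is moved. The induction proves a stronger statement: a product formula for the completions of an arbitrary partial tree.

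Section 4 shows that the proof covers every traversal covered by the proof in [1]. It also shows that the consistency hypothesis of [1] cannot be taken literally, because the theorem would then be false. Section 5 obtains the master J-fraction by the same argument. Neither section is needed for Section 3.

**Credit.** The two underlying ideas are classical. Growing an increasing tree by filling slots goes back to Françon–Viennot [4] and Flajolet [3], and is used in [1] and by Kuba and Varvak [5]. Passing between continued fractions and linear recurrences goes back to Euler [2]; see Sokal [7], who also uses products of tails. Pétréolle and Sokal [6] applied Euler's method to forests of increasing trees with weights that do not involve levels, crossings or nestings.

## 2. The theorem

**Trees.** A *restricted ternary tree* is a finite rooted tree in which each vertex has at most one left, one middle and one right child, and a middle child has no sibling. The *type* of a vertex records which children are present. It is one of $101,100,001,000,010$.

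An *IRT of size $n$* is a restricted ternary tree whose vertices are labeled by nonempty intervals partitioning $\{0,\dots,n\}$. We identify each vertex with its interval, order the intervals in the natural way, and require that:

- every non-root vertex $w$ is greater than its parent $p(w)$;
- every vertex of type $010$ is a singleton;
- the root has type $000$ or $100$.

A *partial tree* is defined in the same way, except that some non-root leaves, called *slots*, may be unlabeled. Slots count as children in determining types. A *completion* of a partial tree $P$ is an IRT obtained by replacing each slot by a nonempty subtree whose labels exceed all labels of $P$. The vertices of these subtrees are called *new*.

**Statistics.** A *traversal* assigns to each IRT a total order $\prec$ on its vertices. We fix a traversal that is consistent in the following sense.

> **(C)** All completions of a partial tree induce the same order on its slots.

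For example, preorder, postorder and inorder always order the slots from left to right. For a vertex $v$ of an IRT, put

$$
\begin{aligned}
\operatorname{croix}(v)&=\#\{w:\ p(w)<v<w,\ v\prec w\},\\
\operatorname{nid}(v)&=\#\{w:\ p(w)<v<w,\ w\prec v\}.
\end{aligned}
$$

**Weights.** Let $a_{xy},b_{xy},f_{xy},\mu_k,\nu_k,e_k$ be indeterminates for $x,y,k\ge0$, and set $\nu_{-1}=1$. For a non-root vertex $v$, write

$$x=\operatorname{croix}(v),\qquad y=\operatorname{nid}(v),\qquad k=x+y,\qquad j=|v|-1 .$$

Its weight is given by the following table.

| type of $v$ | $\operatorname{wt}(v)$ |
|---|---|
| $101$ | $a_{xy}\,e_{k+1}^{\,j}\,\mu_{k+1}$ |
| $100$ | $a_{xy}\,e_{k+1}^{\,j}\,\nu_{k}$ |
| $001$ | $b_{xy}\,e_{k}^{\,j}\,\mu_{k}$ |
| $000$ | $b_{xy}\,e_{k}^{\,j}\,\nu_{k-1}$ |
| $010$ | $f_{xy}$ |

A root $\{0,\dots,j\}$ has weight $e_0^{\,j}\mu_0$ if it has a child, and $e_0^{\,j}$ otherwise. Let $Q_n$ be the sum of $\prod_v\operatorname{wt}(v)$ over all IRTs of size $n$.

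These are the weights of [1], where $a,b$ are written $\widehat{\mathsf a},\widehat{\mathsf b}$. There the largest non-root vertex is treated separately and given weight $b_{00}e_0^{\,j}$. It is a leaf with $k=0$, so our convention $\nu_{-1}=1$ gives it the same weight.

Finally, put

$$A_k=\sum_{x+y=k}a_{xy},\qquad B_k=\sum_{x+y=k}b_{xy},\qquad C_k=\sum_{x+y=k}f_{xy}.$$

**Theorem 1** ([1, Theorem 3.18]). *As formal power series in $t$,*

$$
\sum_{n\ge0}Q_nt^n=
\cfrac{1}{1-e_0t-\cfrac{\mu_0B_0t}{1-C_0t-\cfrac{\nu_0A_0t}{1-e_1t-\cfrac{\mu_1B_1t}{1-C_1t-\cfrac{\nu_1A_1t}{1-\cdots}}}}}\ .
$$

## 3. The proof

**Step 1: products of tails.** The right-hand side is $X_0$, where the tails $X_k,Y_k$ of the continued fraction satisfy

$$
X_k=\frac1{1-e_kt-\mu_kB_kt\,Y_k},\qquad
Y_k=\frac1{1-C_kt-\nu_kA_kt\,X_{k+1}} .
$$

Define power series $F_0,G_0,F_1,G_1,\dots$ successively by

$$F_0=1,\qquad G_k=\nu_{k-1}X_kF_k,\qquad F_{k+1}=B_kt\,Y_kG_k .$$

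In particular $G_0=X_0$. Expanding the left sides of $G_k/X_k=\nu_{k-1}F_k$ and $F_{k+1}/Y_k=B_kt\,G_k$ gives

$$G_k=\frac{\mu_kF_{k+1}+\nu_{k-1}F_k}{1-e_kt},\tag{1}$$

$$F_{k+1}=t\,(A_kG_{k+1}+B_kG_k+C_kF_{k+1}).\tag{2}$$

**Step 2: the induction.** For a partial tree $P$, let

$$W(P)=\sum_{\text{completions of }P}\ \ \prod_{v\text{ new}}\operatorname{wt}(v)\,t^{|v|}.$$

This is a formal power series, since there are finitely many IRTs of each size.

**Claim.** *If $P$ has $m$ slots, then $W(P)=F_m$.*

For $m=0$ both sides are $1$. We prove the claim modulo $t^N$, for all $P$ at once, by induction on $N$. The case $N=0$ is trivial. Assume the claim modulo $t^N$, and let $P$ have $k+1$ slots.

Classify the completions of $P$ by their smallest new vertex $v$. It occupies a slot, consists of the next $j+1$ labels for some $j\ge0$, and has one of the five types. These choices are free, except that type $010$ forces $j=0$. Each choice gives a partial tree $P'$, in which $v$ is labeled and its $d$ children are slots. Thus $P'$ has $k+d$ slots, and its completions are exactly the completions of $P$ that make this choice.

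In a completion, the slots of $P$ are occupied by the new vertices whose parents are not new. These are $v$ and the vertices $w$ with $p(w)<v<w$. Number the slots $0,\dots,k$ in the order given by (C). Then

$$v\text{ occupies slot }i\quad\Longrightarrow\quad(\operatorname{croix}(v),\operatorname{nid}(v))=(k-i,\ i).\tag{3}$$

So $\operatorname{wt}(v)$ is determined by the choice, and

$$W(P)=\sum_{i,\ j,\ \text{type}}\operatorname{wt}(v)\,t^{j+1}\,W(P').$$

Every term has a factor $t$, so modulo $t^{N+1}$ the induction hypothesis lets us replace $W(P')$ by $F_{k+d}$. By (3), summing over $i$ turns $a,b,f$ into $A_k,B_k,C_k$. The sums over $j$ are geometric. The five rows of the table, in order, therefore give

$$
W(P)\equiv
tA_k\,\frac{\mu_{k+1}F_{k+2}+\nu_kF_{k+1}}{1-e_{k+1}t}
+tB_k\,\frac{\mu_kF_{k+1}+\nu_{k-1}F_k}{1-e_kt}
+tC_kF_{k+1}\pmod{t^{N+1}}.
\tag{4}
$$

By (1), the two fractions are $G_{k+1}$ and $G_k$. By (2), the right side is then $F_{k+1}$. This proves the claim.

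**Step 3: the root.** An IRT with root $\{0,\dots,j\}$ is either that root alone, or a completion of the partial tree consisting of that root and one left slot. Its size is $j$ plus the number of labels outside the root. By the claim and (1),

$$\sum_{n\ge0}Q_nt^n=\sum_{j\ge0}(e_0t)^j\,(1+\mu_0F_1)=G_0=X_0.\qquad\blacksquare$$

## 4. The hypothesis on the traversal

In [1, §2.4], consistency is defined as follows.

> **(C₀)** For every tree $T$ and vertex $v$, the vertices $\le v$ are traversed in the same relative order in $T$ as in the subtree that they form.

**Read literally, (C₀) is not enough.** Take $\prec$ to be the label order $<$. This satisfies (C₀), and $\operatorname{nid}$ vanishes identically, so $b_{01}$ occurs in no $Q_n$. But the coefficient of $t^3$ in the continued fraction contains the monomial $\mu_0b_{00}\,\nu_0a_{00}\,\mu_1b_{01}$. The identity therefore fails for this traversal.

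**No generality of the original proof is lost.** The proof in [1] applies consistency to trees with slots as well, and that is condition (C).

More precisely, the inverse map in [1, §5.2, Step 3b] orders the slots of each partial tree. It then places the next vertex $v$ in slot number $\operatorname{nid}(v)$, counting from $0$. This recovers every tree exactly when (3) holds for those slot orders. Our proof uses (C) only through (3), so it applies to every traversal for which the proof in [1] is valid.

**Examples.** Every traversal named in [1] visits the subtrees of each vertex one after another, from left to right. Since no slot is an ancestor of another, each of them orders the slots from left to right and satisfies (C). More generally:

**Proposition 2.** *A traversal that satisfies* (C₀) *and depends only on the unlabeled shape of the tree satisfies* (C).

*Proof.* Let $T$ be a completion of $P$. The labeled vertices and slots of $P$ form a subtree $U$ of $T$ containing the root. Relabel $T$ by singletons, taking first the vertices of $U$ and then the others, each group in its old order. The result is an IRT with the same shape, and hence the same traversal order. By (C₀), the order induced on $U$ is the one assigned to the shape of $U$. That shape depends only on $P$. ∎

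Condition (C) also allows traversals that read the labels. For instance, one may list the root first and sort the other vertices by the labels of their parents, breaking ties from left to right.

## 5. The master J-fraction

The other theorem proved by a bijection in [1] follows in the same way. Consider increasing restricted ternary trees on $\{1,\dots,n\}$, with one label per vertex and no condition on the type of the root. Define partial trees as before, now also allowing a single slot, and fix a traversal satisfying (C).

Give a vertex with $(\operatorname{croix},\operatorname{nid})=(x,y)$ the weight $a_{xy}$, $b_{xy}$, $c_{xy}$, $d_{xy}$ or $f_{xy}$ according as its type is $101$, $000$, $100$, $001$ or $010$. Let $R_n$ be the total weight of these trees, and put

$$\gamma_k=\sum_{x+y=k}(c_{xy}+d_{xy}+f_{xy}).$$

**Theorem 3** ([1, Theorem 3.11]). *We have $\sum_{n\ge0}R_{n+1}t^n=b_{00}J_0$, where $J_0$ is the continued fraction with tails*

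$$J_k=\frac1{1-\gamma_kt-A_kB_{k+1}t^2J_{k+1}} .$$

*Proof.* This time put $F_0=1$ and $F_{k+1}=B_kt\,J_kF_k$. Expanding $F_{k+1}/J_k=B_kt\,F_k$ gives

$$F_{k+1}=t\,(A_kF_{k+2}+\gamma_kF_{k+1}+B_kF_k).\tag{5}$$

Run the induction of Step 2 with the present weights and with $j=0$ throughout. The right side of (4) becomes the right side of (5), so again $W(P)=F_m$ whenever $P$ has $m$ slots. Taking $P$ to be a single slot gives

$$\sum_{n\ge1}R_nt^n=F_1=b_{00}\,t\,J_0.\qquad\blacksquare$$
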